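# BALLISTIC ANNIHILATION KINETICS: THE LOG-NORMAL DECAY OF FAST MINORITY SPECIES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine how a fast minority species disappears in one-dimensional ballistic annihilation, $A+A\to0$, with discrete velocities. For velocities $-1$, $0$ and $v$, we find its survival probability with relative error $o(1)$, up to a bounded periodic amplitude, everywhere on the two coexistence lines. The leading behavior is $\exp(-\ln^2t/4\ln\beta)$, with $\beta=1+1/v$. The fast impurity problem is a special case, and the constant previously proposed for it is three times too large. The same leading behavior holds for the fast particles throughout the slow phase of the symmetric 4-velocity model, where a $t^{-1}$ decay had been reported. An impurity in the tricritical background obeys a similar law with a different constant. All results are proved.

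## 1. INTRODUCTION

This article concerns the rarest survivors of ballistic annihilation. Particles start from a Poisson distribution of unit density on the line, move with independent velocities drawn from a finite set, and vanish in pairs on contact. The abundant species typically decay as power laws. We show that a minority species which outruns them decays faster than any power but more slowly than any stretched exponential.

With two equally likely velocities, the density decays as $t^{-1/2}$ [1]. Krapivsky, Redner and Leyvraz [2] studied three and four velocities by simulations and heuristic arguments. For the symmetric 3-velocity model, their tricritical point $p_0=1/4$ and its $t^{-2/3}$ decay were derived by Piasecki and Droz *et al.* [3] and proved by Haslegrave, Sidoravicius and Tournier [4]. Haslegrave and Tournier [5] gave further exact recursions and showed that universality fails without symmetry. Junge and Lyu [6] bounded the phase boundaries of the asymmetric model, but did not treat decay rates.

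Three other matters raised in Ref. [2] have, to our knowledge, not been settled. The decay on the lines bounding the stationary phase was left open. For a fast impurity, a heuristic argument gave $\ln S\approx-3\ln^2t/4\ln\beta$ for the survival probability $S$. For four velocities, simulations were read as showing a $t^{-1}$ decay of the minority species in both phases. We address all three. Throughout, $f\simeq g$ means $f/g\to1$.

Consider first velocities $-1,0,v$, with $v>0$, and probabilities $p_-,p_0,p_+$. By the coexistence lines we mean the parameters with $p_0>1/4$ for which all three concentrations tend to zero. They form two sets, exchanged by reflection. Let $\mathcal L$ be the one on which the $+$ particles are the minority, defined precisely in Eq. (14). It contains a point for every $v>0$ and $1/4<p_0\le1/2$. Let $S(t)$ be the survival probability of a $+$ particle, so that $c_+(t)=p_+S(t)$. Put $\beta=1+1/v$, and let $N=N(t)$ be the larger root of

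$$\frac{\beta^N}{N^2}=\frac{\pi(4p_0-1)^3}{2(1+v)^2\sqrt\beta}\;t. \tag{1}$$

Our main result is that **at every point of $\mathcal L$,**

$$S(t)\simeq\Phi(N)\;t^{-1/2}\,N^{3v-1/2}\,e^{N}\,\beta^{-N^2/4}, \tag{2}$$

**where $\Phi$ is continuous, strictly positive and of period one.** The function $\Phi$ depends on the parameters. In particular,

$$\ln S(t)=-\frac{\ln^2t+4\ln t\,\ln\ln t}{4\ln\beta}+O(\ln t). \tag{3}$$

The endpoint $p_+=0$, $p_0=p_-=1/2$ is included. After a Galilean transformation it describes an impurity of speed $w>1$ in a symmetric $\pm1$ background, with $v=(w-1)/2$, $\beta=(w+1)/(w-1)$ and $t$ replaced by $2t$.

Consider next the symmetric 4-velocity model, in which velocities $\pm1$ have total probability $p_1>0$ and velocities $\pm w$, with $w>1$, have total probability $p_2=1-p_1>0$. Let $c_2(t)$ be the concentration of fast particles. We prove that **if $p_1>1/2$, or more generally if $c_2(t)=o(t^{-3/4})$, then**

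$$\ln c_2(t)\simeq-\frac{\ln^2t}{4\ln\beta},\qquad\beta=\frac{w+1}{w-1}. \tag{4}$$

Thus $c_2$ never decays as $t^{-1}$. Finally, **for an impurity of speed $w>1$ in the tricritical background** (velocities $0,\pm1$, with $p_0=1/4$ and $p_\pm=3/8$),

$$\ln S(t)\simeq-\frac{\ln^2t}{6\ln[w/(w-1)]}. \tag{5}$$

The mechanism is the one proposed in Ref. [2]: the background annihilates in a geometrically growing sequence of triangles that narrowly miss the fast particle. There, a triangle of base $x$ was given the weight $x^{-3/2}$ appropriate to a prescribed base. The base can in fact vary over a range of order $x$, up to logarithms. The weight is therefore $x^{-1/2}$, which accounts for the factor of three. Periodic amplitudes like that in Eq. (2) are familiar from Mahler's partition problem and the pantograph equation [7].

In section 2 we derive exact equations for the asymmetric 3-velocity model and characterize the coexistence lines. In section 3 we solve these equations asymptotically and obtain Eq. (2). Section 4 gives a counting argument that proves Eqs. (4) and (5).

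## 2. EXACT EQUATIONS FOR THE 3-VELOCITY MODEL

We say that an interval *self-annihilates* if its particles, evolving alone, leave no survivor. When two particles annihilate, the particles between them self-annihilate inside the space-time triangle formed by the pair. Groups of particles whose separate trajectories do not meet evolve unchanged when superposed. Deleting pairs of partners does not affect the remaining particles. Expected numbers of tuples of particles are computed by integrating over their positions (the Mecke formula [8]).

A hat denotes the Laplace transform, a star denotes convolution, and $\langle\cdot\rangle$ denotes an average. The positive constants $c$ and $C$ may depend on the parameters and may change from line to line.

### (a) Decomposition into Triangles

With velocities $-1,0,v$, every triangle lies over its base. Let $U(x)$ be the probability that $(0,x)$ self-annihilates without touching the ray of velocity $v$ from $0$. Let $V(x)$ be the same probability for the ray of velocity $-1$ from $x$, and $T(x)$ the probability for both rays.

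Put $a=p_-V$ and $b=p_+U$. Then $a$ is the density of the starting point of the first particle to reach the origin from the half-line $(0,\infty)$, and $b$ is its mirror image. Hence $q_-=\hat a(0)$ and $q_+=\hat b(0)$ are at most 1. We also define

$$F(t)=1-\int_0^ta(z)\,dz,\qquad K(x)=p_0\int_{x/\beta}^xU(y)\,a(x-y)\,dy. \tag{6}$$

Classify the configurations counted by $U$ according to the triangle of their last particle. A $(0,-)$ triangle with base $(y,x)$ misses the ray exactly when $x-y<y/v$, that is, when $y>x/\beta$. Triangles of type $(+,-)$ and $(+,0)$ always miss it. The final empty gap has weight $e^{-x}$, so

$$U'+U=K+p_+p_-\,U*T+p_+p_0\,U*U,\qquad U(0)=1. \tag{7}$$

Now take a configuration counted by $U(x)$ but not by $T(x)$. The ray of velocity $-1$ from $x$ first meets the vertical side of an outermost $(+,0)$ triangle, with base $(y_1,y_2)$. This happens exactly when $(0,y_1)$ and $(y_1,y_2)$ are of type $U$, the interval $(y_2,x)$ is of type $V$, and $x-y_2<(y_2-y_1)/v$. Therefore

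$$p_-U=p_-T+b*K. \tag{8}$$

These decompositions are asymmetric, continuous versions of those in Refs. [4,5]. Eliminating $T$ gives

$$U'+U=K+(1-p_+)\,b*U-b*b*K, \tag{9}$$

or, after a Laplace transform,

$$1+\hat K=\frac{\hat U}{1+\hat b}+\frac{s\,\hat U}{1-\hat b^2}. \tag{10}$$

The mirror equation holds with $V$, $a$ and a kernel $K_-$ in place of $U$, $b$ and $K$. The constraints in the two kernels are complementary, so $p_+K+p_-K_-=p_0\,a*b$. Add $p_+$ times Eq. (10) to $p_-$ times its mirror image and cancel a factor $1-\hat a\hat b$. For ${\rm Re}\,s>0$ this gives

$$s(\hat a+\hat b)=(1-\hat a)(1-\hat b)\left[1-p_0(1+\hat a)(1+\hat b)\right]. \tag{11}$$

For $\hat a=\hat b$ this is the quartic equation of Ref. [3].

A $+$ particle at the origin is destroyed either by a stationary particle that has not yet been hit from the right, or by a $-$ particle. Thus

$$S(t)=S(\infty)+p_0\int_{vt}^\infty U(x)F(x/v)\,dx+p_-\int_{(1+v)t}^\infty T(x)\,dx. \tag{12}$$

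### (b) The Coexistence Lines

The integral $\hat U(0)$ is finite. For $p_+>0$ it equals $q_+/p_+$, and for $p_+=0$ Eq. (10) gives $\hat U\le1+p_0\hat U$. Setting $t=0$ in Eq. (12) and using Eq. (8), we find
$$1-S(\infty)=(1-p_+)\hat U(0)-(1+q_+)\hat K(0).$$
Equation (10) then gives $S(\infty)=\lim_{s\to0}s\hat U/(1-\hat b)$.

Put $\Delta=1-p_0(1+q_+)(1+q_-)$. By Eq. (11), $\Delta\ge0$, $(1-q_+)(1-q_-)\Delta=0$, and

$$c_\pm(\infty)=\frac{q_\pm(1-q_\mp)\Delta}{q_++q_-},\qquad c_0(\infty)=p_0(1-q_+)(1-q_-). \tag{13}$$

Relations of this kind at $s=0$ appear in Ref. [6].

For $p_\pm>0$, all three concentrations therefore vanish exactly when at least two of $1-q_+$, $1-q_-$ and $\Delta$ vanish. If $p_0>1/4$, the inequality $\Delta\ge0$ excludes $q_+=q_-=1$. Up to reflection, we are left with

$$\mathcal L:\qquad q_-=1,\qquad q\equiv q_+=\frac1{2p_0}-1<1. \tag{14}$$

The point $p_+=0$, $p_0=1/2$ satisfies Eq. (14) as well, by Eq. (11). On $\mathcal L$ we have $S(\infty)=0$.

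To see that $\mathcal L$ has a point for every $1/4<p_0<1/2$, we use the theorem of Junge and Lyu [6] that the three limiting concentrations are continuous in the probabilities. Vary $p_+$ at fixed $p_0$. We have $c_-(\infty)>0$ when $p_->1/2$, and $c_+(\infty)>0$ when $p_+>1/2$. At most one limit is positive, so all three vanish at any boundary point of the $-$ phase. Inside that phase, $q_+<1/2p_0-1$. Since $q_+$ is an increasing limit of continuous functions of the parameters, it is lower semicontinuous, and so $q_+<1$ at the boundary point. That point lies on $\mathcal L$.

Until the end of section 3 we work on $\mathcal L$. We put $\delta=4p_0-1=(1-q)/(1+q)$, and let $Z$ be a random variable with density $a$.

### (c) Two Preliminary Estimates

*All moments of $U$ are finite.* Suppose that those of order less than $n$ are finite, and put $\mu(s)=\int x^ne^{-sx}U\,dx$. Apply $(-d/ds)^n$ to Eq. (10). Since $q<1$, the right side becomes $[(1+q)^{-2}+o(1)]\mu(s)+O(1)$ as $s\to0$, and $(1+q)^{-2}=4p_0^2$.

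On the left, dominated convergence gives $\langle(y+Z)^n;\,Z<y/v\rangle\le(1+\epsilon)y^n+C_\epsilon$ for every $\epsilon>0$. The left side is therefore at most $p_0(1+\epsilon)\mu(s)+O(1)$. Because $4p_0^2>p_0$, $\mu(s)$ stays bounded.

*The tail of $Z$ satisfies, for all $t>0$,*

$$F(t)=At^{-1/2}+O(t^{-3/4}),\qquad A=\sqrt{2/\pi\delta}. \tag{15}$$

Indeed, $\hat b=q+O(|s|)$ by the first estimate. With $\varepsilon=1-\hat a$, Eq. (11) becomes $\varepsilon^2=2s/\delta+O(|s\varepsilon|+|s|^2)$ as $s\to0$. Since ${\rm Re}\,\varepsilon>0$, it follows that $\varepsilon=\sqrt{2s/\delta}+O(|s|)$. Hence the Laplace transform of $F(t)-At^{-1/2}$ is bounded on ${\rm Re}\,s>0$.

Convolve this difference twice with the uniform density on $[0,d]$. By Laplace inversion and Plancherel's theorem, the result is $O(1/d)$ uniformly in $t$. Since $F$ is monotone, the difference itself is $O(1/d+d\,t^{-3/2})$ for $d<t/4$. Taking $d=t^{3/4}$ proves Eq. (15) for large $t$. For bounded $t$ it is trivial.

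## 3. DECAY ON THE COEXISTENCE LINES

### (a) A Recursion for the Moments

For $\zeta=\sigma+i\tau$, define
$$m(\zeta)=\int_0^\infty x^\zeta U\,dx,\qquad k(\zeta)=\int_0^\infty x^\zeta K\,dx.$$
Equation (7) gives $K\le U'+U$, so $k(\sigma)\le m(\sigma)$ for $\sigma\ge0$.

By Eq. (15), the event $(\beta^{3/4}-1)y<Z<y/v$ has probability at least $cy^{-1/2}$ for $y$ larger than some $y_1$. The fraction of $m(\sigma)$ contributed by $y>y_1$ is positive and increases with $\sigma$. Hence $k(\sigma)\ge c\beta^{3\sigma/4}m(\sigma-\frac12)$, and

$$m(\sigma-\tfrac12)\le C\beta^{-3\sigma/4}\,m(\sigma),\qquad\sigma\ge\tfrac12. \tag{16}$$

We write $\doteq$ for equality up to an error $O(|\zeta|^2e^{-c\sigma}m(\sigma))$, for large $\sigma$ and all real $\tau$. We shall compute $k(\zeta)$ to this accuracy in two ways.

The first uses the definition of $K$. An integration by parts gives

$$k(\zeta)=p_0\int_0^\infty y^\zeta U(y)\left[1-\beta^\zeta F(y/v)+\zeta\int_0^{1/v}(1+u)^{\zeta-1}F(yu)\,du\right]dy. \tag{17}$$

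Insert Eq. (15). Its error term contributes $O(|\zeta|\beta^\sigma m(\sigma-\frac34))$. This is $\doteq0$, because Eq. (16) and the Schwarz inequality give $m(\sigma-\frac34)\le C\beta^{-9\sigma/8}m(\sigma)$.

In the main term, integrate back by parts over $1+u\ge\sqrt\beta$, and substitute $1+u=\beta e^{-\xi}$. The coefficient of $p_0\,m(\zeta-\frac12)$ becomes
$$\tfrac12Av^{3/2}\beta^{\zeta+1}\int_0^{\frac12\ln\beta}e^{-\zeta\xi}\,\omega_0(\xi)\,d\xi+O(|\zeta|\beta^{\sigma/2}),\qquad\omega_0(\xi)=e^{-\xi}\left[(1+v)e^{-\xi}-v\right]^{-3/2}.$$
The function $\ln\omega_0$ is convex, vanishes at $0$, and has slope $\nu=(1+3v)/2$ there. Thus $\omega=\omega_0e^{-\nu\xi}$ satisfies $\omega\ge1$, $\omega(0)=1$ and $\omega'(0)=0$. Extend $\omega$ smoothly to $[0,\infty)$, with $\omega\ge1$ everywhere and $\omega=1$ for large $\xi$. Define

$$H(\zeta)=\kappa\beta^\zeta\int_0^\infty e^{-(\zeta-\nu)\xi}\omega(\xi)\,d\xi=\frac{\kappa\beta^\zeta}{\zeta-\nu}\left[1+O(|\zeta|^{-2})\right],\qquad\kappa=\frac{Av^{3/2}\beta}{2\delta}. \tag{18}$$

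The extension adds another $O(\beta^{\sigma/2})$ to the coefficient. Both errors are negligible by Eq. (16), so

$$k(\zeta)\doteq p_0\left[m(\zeta)+\delta\,H(\zeta)\,m(\zeta-\tfrac12)\right]. \tag{19}$$

The second computation uses Eq. (9) and the following fact, which is in the spirit of Bender's lemma on divergent series [9]. If $f_1,f_2\ge0$ have moments at most $Cm(\lambda)$ for all orders $\lambda\ge0$, then

$$\int x^\zeta\,(f_1*f_2)\,dx\doteq\hat f_1(0)\int x^\zeta f_2\,dx+\hat f_2(0)\int x^\zeta f_1\,dx. \tag{20}$$

To prove it, put $n=\lfloor\sigma\rfloor-2$ and $\theta=\sigma-\lfloor\sigma\rfloor$. Then
$$|(y+z)^\zeta-y^\zeta-z^\zeta|\le2|\zeta|^2\,yz\,(y+z)^{\sigma-2}\le2|\zeta|^2\,yz\,(y^\theta+z^\theta)(y+z)^n.$$
The error in Eq. (20) is thus at most $C|\zeta|^2\sum_j\binom nj\,m(j+1)\,m(\sigma-j-1)$.

By log-convexity, $m(\lambda)m(\sigma-\lambda)$ decreases on $0\le\lambda\le\sigma/2$. Fix an integer $r$ with $\beta^{3r/2}>2$. By Eq. (16), the terms in which both arguments are at least $r$ sum to at most
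$$2^\sigma m(r)m(\sigma-r)\le C\,2^\sigma\beta^{-3r\sigma/2}m(\sigma).$$
Each of the other terms, of which there are at most $2r$, is bounded by $\sigma^rm(1)m(\sigma-1)\le C\sigma^r\beta^{-3\sigma/2}m(\sigma)$. This proves Eq. (20). It also shows that $f_1*f_2$ again has moments at most $Cm(\lambda)$, so the formula can be iterated.

Now multiply Eq. (9) by $x^\zeta$ and integrate. The derivative contributes $-\zeta m(\zeta-1)\doteq0$, and Eq. (20) gives
$$m\doteq(1-q^2)\,k+2q\left[1-p_+-p_+\hat K(0)\right]m.$$
By Eq. (10), the bracket equals $1/(1+q)$. Hence $k\doteq m/(1+q)^2=4p_0^2\,m$. Comparison with Eq. (19) yields the linear recursion

$$m(\zeta)\doteq H(\zeta)\,m(\zeta-\tfrac12). \tag{21}$$

### (b) Solution of the Recursion

Put $m_n=m(n/2)$. The relative errors in Eqs. (18) and (21) are summable, so

$$m_n\simeq C\,\frac{(2\kappa)^n\beta^{n(n+1)/4}}{\Gamma(n-3v)},\qquad C>0. \tag{22}$$

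To recover the tail of $U$, let $X_n$ have density $x^{n/2}U(x)/m_n$, and define
$$Y_n=\ln X_n-\ell(n),\qquad\ell(n)=(n+\tfrac12)\ln\beta+2\ln(2\kappa/n).$$
By Eq. (21), the characteristic function $\varphi_n$ of $Y_n$ satisfies

$$\varphi_n(\tau)=\psi_n(\tau)\,\varphi_{n-1}(\tau)+O\big((1+\tau^2)e^{-cn}\big). \tag{23}$$

Here $\psi_n$ is the characteristic function of $2\ln\frac n{n-1}-\xi_n$, where $\xi_n>0$ has density proportional to $e^{-(n/2-\nu)\xi}\omega(\xi)$. Equation (18) gives, uniformly in $\tau$,

$$\psi_n(\tau)=\Big(\frac n{n-1}\Big)^{2i\tau}\frac{n-1-3v}{n-1-3v+2i\tau}\left[1+O(n^{-2})\right]. \tag{24}$$

For bounded $\tau$ this is $1+O(n^{-2})$. Hence $\varphi_n$ converges locally uniformly to a characteristic function $\varphi$.

We always have $|\psi_n|\le1$, and $|\psi_n(\tau)|\le1/2$ when $n$ is large and $|\tau|\ge n$. Iterating Eq. (23) upward from the index $\lfloor\frac12\min(n,|\tau|)\rfloor$ gives

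$$|\varphi_n(\tau)|\le C(1+\tau^2)\,e^{-c\min(n,|\tau|)}. \tag{25}$$

It follows that the limit law has a bounded, uniformly continuous, real-analytic density $g$, and that $\int_{|\tau|<n^2}|\varphi_n-\varphi|\,d\tau\to0$.

We now use Stone's smoothing argument [10]. Let $\eta$ be an independent variable whose characteristic function is supported in $[-1,1]$. By Fourier inversion, the density of $Y_n+\eta/n^2$ converges uniformly to $g$. Since $\eta/n\to0$ in probability, we may compare an interval with slightly longer and shorter ones. For fixed $u>0$, this gives
$$P(y<Y_n\le y+u/n)=\frac un\,[g(y)+o(1)]$$
uniformly in $y$. Summing over such intervals, we obtain for fixed $\lambda\ge0$, uniformly in $x$,

$$\int_x^\infty z^{-\lambda}U(z)\,dz=m_n\big\langle X_n^{-n/2-\lambda};\,X_n>x\big\rangle=\frac{2m_n}{n\,x^{n/2+\lambda}}\Big[g\big(\ln x-\ell(n)\big)+o(1)\Big]. \tag{26}$$

### (c) Positivity of the Amplitude

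We must exclude zeros of $g$. Take the $\xi_j$ independent. The product $\prod_{j>n}\psi_j$ is the characteristic function of
$$D_n=\sum_{j>n}\Big(2\ln\frac j{j-1}-\xi_j\Big),$$
and it is bounded by $Cn^2/\tau^2$. Iterating Eq. (23) gives $\varphi=\varphi_n\prod_{j>n}\psi_j+O((1+\tau^2)e^{-cn})$. Invert the Fourier transform, using this estimate for $|\tau|<e^{cn/4}$ and the decay of both functions beyond. If $d_n$ is the density of $D_n$, the result is
$$g(y)=\langle d_n(y-Y_n)\rangle+O(e^{-c'n})$$
for some $c'>0$.

Since $\omega\ge1$, the density of $\xi_j$ is at least $1-C/j^2$ times the exponential density of rate $j/2-\nu$. For large $n$, therefore, $d_n$ is at least half the density that $D_n$ would have if all the $\xi_j$ were exponential.

In that case the product telescopes to $n^{-2i\tau}\Gamma(n-3v+2i\tau)/\Gamma(n-3v)$. This is the characteristic function of $2\ln(G/n)$, where $G$ is a gamma variable of shape $n-3v$. Stirling's formula then gives $d_n(u)\ge e^{-\epsilon^2n}$ for $|u|\le\epsilon\le1$ and large $n$.

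Being analytic, $g$ does not vanish on any interval. Hence $P(|Y_n-y|<\epsilon)$ stays bounded away from zero. Choosing $\epsilon^2<c'$ and $n$ large shows that $g(y)>0$ for every $y$.

### (d) The Survival Probability

Equation (1) is the statement $\ell(N)=\ln vt$. Put $x=vt$ and $N=n+\theta$, with $n$ an integer and $0\le\theta\le1$. Then $\ln x-\ell(n)=\theta\ln\beta+o(1)$. By Eqs. (15) and (26), the first integral term in Eq. (12) is
$$\simeq2p_0A\,t^{-1/2}\,n^{-1}m_n\,x^{-n/2}\,g(\theta\ln\beta).$$
Because $T\le U$, the second is $O(n^{-1}m_n(\beta x)^{-n/2})$. It is negligible, since $\beta^{-n/2}=O(t^{-1/2}/n)$.

Equation (22) and Stirling's formula give
$$m_nx^{-n/2}\simeq C\,\frac{\beta^{(\theta^2-N^2)/4}N^n}{\Gamma(n-3v)}\simeq\frac C{\sqrt{2\pi}}\,\beta^{(\theta^2-N^2)/4}\,e^NN^{3v+1/2}.$$
This proves Eq. (2), with $\Phi(\theta)={\rm const.}\times\beta^{\theta^2/4}g(\theta\ln\beta)$ on $[0,1]$. When $N$ is an integer we may take either $\theta=0$ or $\theta=1$, so $\Phi(0)=\Phi(1)$. Equation (3) follows from $N\ln\beta=\ln t+2\ln\ln t+O(1)$.

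## 4. THE 4-VELOCITY MODEL AND THE TRICRITICAL BACKGROUND

### (a) A Sum Rule

Consider now the velocities $\pm1,\pm w$. Put $\beta=(w+1)/(w-1)$, and let $S=c_2/p_2$ be the survival probability of a fast particle.

Let $E(x)$ be the probability that $(0,x)$ self-annihilates. Let $V(x)$ and $U(x)$ be the probabilities that it does so without touching the ray from $0$ of velocity $1$ and $w$, respectively. Then $U\le V\le E$. Put $f_1=\frac12p_1\hat V$ and $f_2=\frac12p_2\hat U$. Let $\mathcal N(y,y')$ be the number of survivors when the open interval $(y,y')$ evolves alone.

The left side of a triangle has velocity at least $-1$, and its right side has velocity at most $1$. A self-annihilating interval therefore cannot touch a right-mover on its right or a left-mover on its left. Survivors are ordered by velocity. Each right-moving survivor constrains only the gap to its right, each left-moving survivor constrains only the gap to its left, and one central gap is free. Consequently

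$$\int_0^\infty e^{-sx}\big\langle z^{\mathcal N(0,x)}\big\rangle\,dx=\frac{\hat E}{(1-zf_1)^2(1-zf_2)^2}. \tag{27}$$

Convergence at $z=1$ shows that $f_i(0)\le1$. The number of survivors has the parity of the number of particles, so $\langle(-1)^{\mathcal N}\rangle=e^{-2x}$. Setting $z=\pm1$ gives

$$\hat E=\frac{(1-f_1)^2(1-f_2)^2}{s}=\frac{(1+f_1)^2(1+f_2)^2}{s+2}\le8. \tag{28}$$

Let $W(x)$ be the probability that $(0,x)$, evolving alone, never touches the ray of velocity $w$ from $0$. On this event all survivors have velocity $w$. No influence travels faster than $w$, so

$$\hat W=\frac{\hat U}{1-f_2},\qquad U(x)\le W(x)\le S(x/2w). \tag{29}$$

Either hypothesis of Eq. (4) implies $q\equiv f_2(0)<1$. If $p_1>1/2$, this is immediate from $U\le V$. If $q=1$, then $U\le V$ gives $1-f_2\le C(1-f_1)$, and Eq. (28) gives $1-f_2\le Cs^{1/4}$. Then $\hat W\ge cs^{-1/4}$ for small $s$, which is incompatible with $S=o(t^{-3/4})$.

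Assume henceforth that $q<1$. Equation (28) gives $1-f_1\simeq C\sqrt s$. Together with $U\le V$, it also gives $\hat E(0)-\hat E(s)=O(\sqrt s)$. By Karamata's Tauberian theorem for monotone functions [11],

$$\int_x^\infty V\simeq Cx^{-1/2},\qquad\int_x^\infty E=O(x^{-1/2}). \tag{30}$$

Below, $M=\lceil\ln^3t\rceil$. Events of probability $O(e^{-cM})$ will be negligible.

### (b) The Upper Bound

Suppose that a particle of velocity $w$ at the origin survives to time $t$, and put $x=(w-1)t$. Every slower particle born in $(0,x)$ must be annihilated before meeting its ray.

Call the base $(y,y')$ of a triangle an *arc* if the left particle has velocity less than $w$. For $y<x$, an arc of type $(1,-1)$ has $y'<\beta y$. The other two types, $(\pm1,-w)$, have $y'<(1+\beta)y$.

Put $z_0=0$. Let $z_{i+1}$ be the first particle to the right of $z_i$, or, if $z_i$ opens an arc, the first particle beyond that arc. Stop at the first $z_{k+1}\ge x$. We first show that $k$ is small and that the intervals between these points have few survivors.

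For $i\le k$, every particle of $(0,z_i)$ with velocity less than $w$ has its partner in $(0,z_i)$. When this interval evolves alone, its remaining particles have velocity $w$ and meet nothing. Hence it realizes the event counted by $W$. The expected number of particles $z$ for which $(0,z)$ realizes this event with more than $M$ survivors is $\hat U(0)\sum_{j>M}q^j$. We may therefore assume that $\mathcal N(0,z_i)\le M$ for all $i\le k$.

Deleting one particle changes the number of survivors by one, since the two evolutions differ by a single particle at all times. From $(0,z_j)$ delete the pairs contained in $(0,z_i)$, then the remaining particles of $(0,z_i]$. This gives $\mathcal N(z_i,z_j)\le2M+1$ for $i<j\le k$. The same bound holds when $z_i$ is replaced by the right end of an arc that it opens. By Eqs. (27) and (28),
$$\int_0^\infty P\big(\mathcal N(0,y)\le2M+1\big)\,dy\le B\equiv8(2M+2)^4.$$

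The expected number of increasing $M$-tuples of particles whose successive intervals, starting from $0$, each have at most $2M+1$ survivors is thus at most $B^M$. If $k\ge R\equiv3BM$, there are at least $\binom kM\ge(3B)^M$ such tuples. This has probability at most $3^{-M}$, so we may assume $k<R$. We may also assume that no empty gap starting in $[0,(1+\beta)x]$ is longer than $M$.

Next we bound the cost of covering $(0,x)$ with so few arcs. Suppose that, for some $\gamma>1$ and $\alpha>0$, each type of arc can be given a positive integer *rank* $r$ such that

$$y'/y\le\gamma^r,\qquad\int_z^\infty\rho\le Cz^{-\alpha r}. \tag{31}$$

Here $\rho$ is the probability, as a function of the base length, that the interior self-annihilates inside a triangle of that type. We claim that then

$$\ln S(t)\le-\frac{\alpha\ln^2t}{2\ln\gamma}+O(\ln t\,\ln\ln t). \tag{32}$$

Put $\tilde z_i=z_i+MR$, and call an arc opened by $z_i$ *long* if its length is at least $\tilde z_i/R$. The ratio $\tilde z_{i+1}/\tilde z_i$ is at most $(1+2/R)\gamma^r$ across a long arc of rank $r$, and at most $1+2/R$ otherwise. There are at most $R$ steps. Hence $\tilde z_i\ge e^{-2}x\gamma^{-l}$, where $l$ is the total rank of the long arcs from $z_i$ onward.

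Put $\Lambda=e^{-2}x/R$. A long arc at $z_i$ then has length at least $\Lambda\gamma^{-l}$. Taking $i=0$ shows that the total rank of all long arcs is at least $n=\lfloor\ln(\Lambda/M)/\ln\gamma\rfloor$.

Retain the last long arcs, as many as possible with total rank at most $n$. Their total rank is at least $n-r_*$, where $r_*$ is the largest rank. We bound the expected number of such chains of arcs. Their interiors and the intervals between them are disjoint. An arc of rank $r$ and cumulative rank $l$, together with the interval before it, contributes at most
$$CB\,(\Lambda\gamma^{-l})^{-\alpha r}\le C'B\prod_{j=l-r+1}^{l}(\Lambda\gamma^{-j})^{-\alpha}.$$
There are at most $3^{n+1}$ sequences of types, and $\Lambda\gamma^{-j}\ge1$ for $j\le n$. Therefore
$$S(t)\le e^{-cM}+(CB)^n\prod_{j=1}^{n-r_*}(\Lambda\gamma^{-j})^{-\alpha},$$
which is Eq. (32).

We apply Eq. (32) twice, with $\alpha=1/2$. First take $\gamma=1+\beta$ and all ranks equal to 1. This is allowed by $\rho\le E$ and Eq. (30). It shows that $S$, and hence $U$, decays faster than any power.

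For arcs of type $(\pm1,-w)$, reflection gives $\rho\le U$, so they may now be given any rank. Take $\gamma=\beta$, give these arcs a rank $r$ with $\beta^r\ge1+\beta$, and give the $(1,-1)$ arcs rank 1. This proves the upper bound in Eq. (4).

### (c) The Lower Bound

Fix $1<\gamma<\beta$ and $0<\eta<\min(2,w-1)/w$. Call a block $(y,y')$ *good* if:

- $\gamma y<y'<\beta y$;
- it realizes the event counted by $V$;
- none of its pairs that contain a fast particle has a base longer than $\eta y$.

A good block avoids the ray of velocity $w$ from the origin. Its $(1,-1)$ triangles do so because $y'<\beta y$, and the others because they end too early. It also stays between the rays of velocity 1 from its two ends, so adjacent good blocks do not interact.

The third condition fails with probability at most $Cy\int_{\eta y}^\infty U$, which is smaller than any power of $y$. By Eq. (30), there is a $y_0$ such that
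$$\int P\big((y,y')\text{ is good}\big)\,dy'\ge cy^{-1/2}\qquad\text{for }y\ge y_0.$$

Let $n$ be the least integer with $\gamma^ny_0\ge2wt$. Let $\Omega(Y)$ be the volume of the set of $(y_1,\dots,y_{n-1})$ for which $(0,y_0)$ is empty and $y_0<y_1<\dots<y_n=Y$ bound $n$ good blocks. By independence,
$$\int\langle\Omega(Y)\rangle\,dY\ge e^{-y_0}\prod_{i=0}^{n-1}c\,(y_0\beta^i)^{-1/2}=\exp\left[-\tfrac14n^2\ln\beta-O(n)\right].$$
If $\Omega(Y)>0$, then $2wt\le Y\le\beta^ny_0$, and $(0,Y)$ realizes the event counted by $U$.

It remains to bound the overcounting. When $(0,Y)$ self-annihilates, let $Q$ be the length of the set of its points lying under no pair; otherwise put $Q=0$. Then $\Omega\le Q^{n-1}$. Any $j$ such points cut $(0,Y)$ into self-annihilating intervals, so $\langle Q^j\rangle\le j!\,\hat E(0)^j\le(8j)^j$. With $j=\lfloor M/32\rfloor\ge n$,
$$\langle Q^{n-1};\,Q>M\rangle\le M^{-j}\langle Q^{n-1+j}\rangle\le M^n2^{-j}.$$
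By Eq. (29), $\langle\Omega(Y)\rangle\le M^n[S(t)+2^{-j}]$. Comparing the two estimates, with $n\simeq\ln t/\ln\gamma$, gives
$$\liminf_{t\to\infty}\frac{\ln S(t)}{\ln^2t}\ge-\frac{\ln\beta}{4\ln^2\gamma}.$$
Letting $\gamma\to\beta$ completes the proof of Eq. (4).

### (d) An Impurity at the Tricritical Point

We return to the functions $a$, $b$, $T$, $K$ of section 2, now with $v=1$, $p_0=1/4$ and $p_\pm=3/8$. With $f=\hat a=\hat b$, Eq. (11) reads $8sf=(1-f)^3(3+f)$. Thus $1-f\simeq(2s)^{1/3}$, as in Ref. [3], and the tails of $a$ and $b$ are $\simeq Cx^{-1/3}$.

By symmetry $p_+\hat K=f^2/8$, so Eq. (8) gives
$$p_+p_-\hat T=\frac{3f-f^3}{8}=\frac14-\frac{(1-f)^2(2+f)}8.$$
The tail of $T$ is therefore $O(x^{-2/3})$.

Put $\gamma=w/(w-1)$. Arcs of type $(1,0)$, $(0,-1)$ and $(1,-1)$ miss the impurity when $y'/y$ is less than $\gamma$, $(w+1)/w$ and $(w+1)/(w-1)$, respectively. These ratios are at most $\gamma$, $\gamma$ and $\gamma^2$. Hence Eq. (31) holds with $\alpha=1/3$ and ranks $1,1,2$.

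The background contains no particles of velocity $w$. The intervals $(0,z_i)$ of section 4(b) therefore self-annihilate, and the intervals between the points used there have at most one survivor. Configurations with only stationary survivors give $\sum_j\hat E(p_0\hat E)^j\le1/s$, so $\hat E(0)\le1/p_0=4$. We may thus replace $B$ by $\hat E(1+\hat a+\hat b+p_0\hat E)\big|_{s=0}\le16$. Equation (32) then gives the upper bound in Eq. (5).

For the lower bound, fix $1<\gamma'<\gamma$ and a large $y_0$. Consider configurations of $(0,Y)$ that are empty up to $y_0$ and then consist of $n$ triangles of type $(1,0)$, each with $\gamma'y<y'<\gamma y$. We require the gaps before, between and after the triangles to be empty and shorter than 1. These configurations avoid the impurity, and $\gamma'^{\,n}y_0\le Y\le C\gamma^n$.

The $i$th triangle has integrated weight at least $c\gamma^{-i/3}$. There is no overcounting, since a configuration determines its outermost triangles. The probability of these configurations, integrated over $Y$, is therefore at least $\exp[-\frac16n^2\ln\gamma-O(n)]$. If $n$ is the least integer with $\gamma'^{\,n}y_0\ge2wt$, the same integral is at most $C\gamma^nS(t)$. Letting $\gamma'\to\gamma$ proves Eq. (5).

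## 5. SUMMARY

In each case studied here, a fast minority particle survives only if the background annihilates in triangles of geometrically increasing size. The leading decay is $\exp(-\alpha\ln^2t/2\ln\gamma)$, where $\alpha$ is the tail exponent of the dominant triangles and $\gamma$ is the largest growth factor they allow. The exponent is $\alpha=1/2$ on the coexistence lines and in the slow phase of the 4-velocity model, and $\alpha=1/3$ at the tricritical point.

On the coexistence lines, Eq. (2) gives every correction down to a bounded periodic factor. The leading constant does not depend on the position along the line. The time enters $N$ through the combination $(4p_0-1)^3t$, which is the scaling variable proposed in Ref. [2] for the vicinity of the tricritical point.

We have not determined $\Phi$ explicitly or shown that it is non-constant. Nor have we shown that $\mathcal L$ has only one point for each $p_0$; our results hold at all of its points. For four velocities we have obtained only the leading logarithmic behavior, and the multicritical point of that model is not treated here.
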